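# A short proof that the local method of moments is efficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bibinger, Hautsch, Malec and Reiß proved that their local method of moments (LMM) estimator of a quadratic covariation matrix is asymptotically normal and attains the Cramér–Rao bound. We derive both halves of this result from one elementary lemma, applied to blockwise sines and to blockwise cosines. For bounded volatility, the central limit theorem needs no relation between the sample sizes, and the lower bound needs no smoothness.

## 1. The theorem

We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm, $\|\cdot\|$ for the operator norm and $1$ for any identity. Matrices are identified with their vectorisations. Thus $(P\otimes P)A=PAP$ for symmetric $P$. Put $\mathcal ZA=A+A^\top$.

As in [BHMR], we observe the $d$-dimensional process

$$dY_t=X_t\,dt+N(t)^{1/2}dW_t,\qquad X_t=X_0+\int_0^t\Sigma^{1/2}dB,\qquad N(t)=\operatorname{diag}\Big(\frac{\eta_l^2}{n_lF_l'(t)}\Big)\tag{1}$$

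on $[0,1]$. The Brownian motions $B,W$ and the volatility $\Sigma$ are independent, and $\Sigma\ge c>0$. The $\eta_l$ are positive, the $F_l'$ are continuous and positive, and $n=\min_ln_l\to\infty$.

Cut $[0,1)$ into blocks $\Delta_k=[kh,(k+1)h)$, where $1/h\in\mathbb N$ and $h_0:=h\sqrt n\to\infty$. Let $\Sigma_k,N_k$ be the averages of $\Sigma,N$ over $\Delta_k$. With $\omega_j=\pi j/h$, put

$$s_{jk}(t)=\sqrt{2/h}\,\sin\big(\omega_j(t-kh)\big),\qquad S_{jk}=\int_{\Delta_k}s_{jk}'\,dY,$$

$$C_{jk}=\Sigma_k+\omega_j^2N_k,\qquad I_{jk}=C_{jk}^{-1}\otimes C_{jk}^{-1},\qquad I_k=\sum_{j\ge1}I_{jk},\qquad V_n=\sum_kh^2I_k^{-1}.$$

The oracle estimator is

$$\mathrm{LMM}=\sum_kh\sum_{j\ge1}I_k^{-1}I_{jk}\big(S_{jk}S_{jk}^\top-\omega_j^2N_k\big).$$

Call the sample sizes *comparable* if every $n/n_l$ has a positive limit. In that case put

$$\Xi=\lim(nN)^{1/2},\qquad \Sigma_\Xi=\Xi(\Xi^{-1}\Sigma\Xi^{-1})^{1/2}\Xi,\qquad \mathcal V=2(\Sigma\otimes\Sigma_\Xi+\Sigma_\Xi\otimes\Sigma).$$

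The matrices $I_{jk}$, $V_n$ and $\mathcal V$ commute with $\mathcal Z$. The regularity assumption of [BHMR] is:

**(R)** For some $\alpha>1/2$, each $F_l'$ lies in $C^\alpha$, and $\Sigma$ is the sum of a function in $B^\alpha_{1,\infty}$ and an $L^2$-martingale.

**Theorem A (upper bound).** Assume (R).

1. LMM is consistent for $\int_0^1\Sigma$.
2. Let $h\to0$. If $\Sigma$ has bounded paths, or if the sample sizes are comparable, then $V_n^{-1/2}(\mathrm{LMM}-\int\Sigma)\Rightarrow\mathcal N(0,\mathcal Z)$.
3. If $h\to0$ and the sample sizes are comparable, then $n^{1/4}(\mathrm{LMM}-\int\Sigma)\Rightarrow\mathcal N(0,\int\mathcal V\mathcal Z)$. The limit is mixed normal if $\Sigma$ is random.

**Theorem B (lower bound).** Let $X_0=0$ and let the sample sizes be comparable. Let $\Sigma,H,A$ be deterministic, bounded, measurable matrix functions, with $H$ symmetric. In the submodel $\Sigma+\varepsilon H$, the Fisher information $J_n(H)$ of $Y$ at $\varepsilon=0$ satisfies

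$$n^{-1/2}J_n(H)\to\tfrac12\int\langle H,\mathcal V^{-1}H\rangle.\tag{2}$$

A hardest direction for estimating $\theta=\int\langle A,\Sigma+\varepsilon H\rangle$ is

$$H^*=\tfrac12\mathcal V\mathcal ZA=\Sigma(A+A^\top)\Sigma_\Xi+\Sigma_\Xi(A+A^\top)\Sigma.$$

In that submodel, every estimator with $\frac d{d\theta}(\mathbb E\hat\theta_n-\theta)\to0$ at $\varepsilon=0$ satisfies

$$\liminf\sqrt n\operatorname{Var}_0\hat\theta_n\ge\int\langle A,\mathcal V\mathcal ZA\rangle.$$

These are Theorem 4.2, Corollary 4.3 and Theorem 5.2 of [BHMR], which together form its main result. Section 6 treats estimated weights. The separate theorem of [BHMR] that transfers discrete data to model (1) is neither used nor reproved here.

Two points in the printed statements need correction.

- Theorem 4.2 of [BHMR] does not say that $\Sigma$ is bounded, but its proof assumes this through Lemma C.1. Theorem A omits only the central limit theorem for unbounded $\Sigma$ with diverging sample-size ratios. That statement is false (Example 1 below). Bounded ratios reduce to comparable ones along subsequences.
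- Theorem 5.2 of [BHMR] prints an extra $\mathcal Z$, which doubles the bound. Their formula (4.7) has a similar extra factor on the diagonal. For $d=1$ and $N=1/n$ these give $16\sigma^3$, while LMM attains $8\sigma^3$. Our constant agrees with their Section 2.2 and (4.6).

## 2. Earlier work and what is new

For $d=1$, the efficiency bound is due to Gloter and Jacod [GJ] in the parametric case and to Reiß [Re] in the semiparametric case. The statistics $S_{jk}$ come from [Re].

In [BHMR], the upper bound rests on explicit hyperbolic sums, norm estimates for the noncommuting weight matrices, and a double series over pairs of frequencies. It requires $\max n_l=o(n^{2\alpha})$ and $h=o((\max n_l)^{-1/4})$. The lower bound assumes $N=1/n$ and a $C^1$ diagonalisation of $\Sigma$. It rotates the data, time-changes each coordinate, and removes the resulting drift using the Girsanov and Feldman–Hájek theorems.

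Later work extends the results in other directions. Altmeyer and Bibinger [AB] prove stable limit theorems for semimartingales with comparable sample sizes. Ogihara [O] proves local asymptotic normality in a bivariate parametric model. Holtz [H] obtains a convolution theorem for $\Sigma\in H^\beta$, $\beta>1/2$, through asymptotic equivalences. I know of no earlier short proof of Theorems A and B.

The present proof makes three simplifications.

1. We standardise before estimating. For bounded $\Sigma$, monotonicity of $I_{jk}$ then gives all that is needed about the weights, and the two growth conditions disappear.
2. One application of Cauchy–Schwarz (Lemma 2) evaluates both the variance of LMM and the Fisher information.
3. The observation $Y$ lies between a sine experiment and a cosine experiment, whose leading information terms differ only by the frequency $j=0$. This replaces all the transformations in the lower bound.

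The idea of squeezing an experiment between two blockwise ones goes back to [GJ] in the scalar discrete case. It is a statistical form of Dirichlet–Neumann bracketing. Writing the bias through cosine coefficients is taken from [BHMR]. No result of these papers is used.

Sections 3–5 contain the whole proof of the central limit theorem and the lower bound for bounded $\Sigma$. Appendix A adds consistency and the unbounded case.

## 3. Tools

We condition on $\Sigma$ and assume, until the appendices, that it is bounded. Constants in $\lesssim$ and $\asymp$ may depend on its path, but not on $h,j,k$ or the sample sizes. Inequalities between symmetric matrices refer to the Loewner order.

**Lemma 1.**

(a) $I_{jk}\lesssim I_k/(j+h_0)$ for $j\ge0$.

(b) $hI_k^{-1}\lesssim V_n$.

(c) If the sample sizes are comparable and $h\to0$, then $I_k\asymp h_0$ and $h_0I_{\lfloor t/h\rfloor}^{-1}\to\mathcal V(t)$ for almost every $t$. Hence $\sqrt nV_n\to\int\mathcal V$.

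*Proof.* The map $C\mapsto C^{-1}\otimes C^{-1}$ reverses order.

(a) $I_{jk}$ decreases in $j$, so $jI_{jk}\le I_k$. For $i\le h_0$ we have $C_{ik}\lesssim\Sigma_k$, so $I_k\gtrsim h_0I_{0k}\ge h_0I_{jk}$.

(b) Since $C_{jk}\asymp C_{jk'}$, we have $I_k^{-1}\asymp I_{k'}^{-1}$. Average over $k'$.

(c) Now $C_{jk}=\Sigma_k+\pi^2(j/h_0)^2nN_k\asymp1+(j/h_0)^2$, so $I_k\asymp h_0$. At each Lebesgue point $t$ of $\Sigma$, dominated convergence gives

$$h_0^{-1}I_{\lfloor t/h\rfloor}\to\int_0^\infty\big((\Sigma(t)+\pi^2x^2\Xi(t)^2)^{-1}\big)^{\otimes2}dx.$$

Write $\Xi^2=LL^\top$ and $\Sigma=L\Lambda^2L^\top$ with $\Lambda>0$ diagonal. Then $\Sigma_\Xi=L\Lambda L^\top$. The integral equals $\mathcal V(t)^{-1}$ because

$$\int_0^\infty\frac{dx}{(a^2+\pi^2x^2)(b^2+\pi^2x^2)}=\frac1{2(a^2b+ab^2)}.\qquad\square$$

Fix a block $\Delta_k$. Let $(u_j)$ be either of two orthonormal bases of $L^2(\Delta_k)$:

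- the sines $s_{jk}$, $j\ge1$;
- the cosines $u_0=h^{-1/2}$ and $u_j=s_{jk}'/\omega_j$, $j\ge1$.

In both cases $u_j^2\le2/h$, and the derivatives $u_j'$ are orthogonal with norms $\omega_j$. Integrating by parts, define

$$U_{jk}=\big[u_jX\big]_{kh}^{(k+1)h}-\int_{\Delta_k}u_j'\,dY=\int_{\Delta_k}u_j\,dX-\int_{\Delta_k}u_j'N^{1/2}dW,\tag{3}$$

and put $\xi_{jk}=C_{jk}^{-1/2}U_{jk}$. For the sines, $U_{jk}=-S_{jk}$. Different blocks are independent. Let $\Gamma_k$ be the covariance matrix of $(\xi_{jk})_j$, acting on $\ell^2(\mathbb R^d)$. Put

$$\delta_k=\Big(\frac1h\int_{\Delta_k}|\Sigma-\Sigma_k|^2\Big)^{1/2}+\sup_{\Delta_k}\|N_k^{-1}N-1\|.$$

Block averages converge in $L^2$, and the $1/F_l'$ are uniformly continuous. Hence

$$\sum_kh\delta_k^2\to0\qquad(h\to0).\tag{4}$$

**Lemma 2.** For either basis, $\Gamma_k\asymp1$. If $Q=\bigoplus_jQ_j$ has symmetric $d\times d$ blocks and $|Q|<\infty$, then

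$$\operatorname{tr}\big((\Gamma_k^{\pm1}Q)^2\big)=(1+O(\delta_k))\,|Q|^2.$$

*Proof.* For finitely supported $x$, put $f_x=\sum_ju_jC_{jk}^{-1/2}x_j$. The Itô isometry and orthogonality give

$$\langle x,\Gamma_ky\rangle=\int_{\Delta_k}\big(f_x^\top\Sigma f_y+f_x'^\top Nf_y'\big),\qquad\langle x,y\rangle=\int_{\Delta_k}\big(f_x^\top\Sigma_kf_y+f_x'^\top N_kf_y'\big).$$

Since $\Sigma\asymp\Sigma_k$ and $N\asymp N_k$, we get $\Gamma_k\asymp1$.

Always $\|f_x\|_{L^2}\lesssim|x|$. If $y$ is supported on a single index $j$, then also $\|f_y\|_\infty\lesssim h^{-1/2}|y|$. For such $y$, subtracting the two identities and applying Cauchy–Schwarz gives $|\langle x,(\Gamma_k-1)y\rangle|\lesssim\delta_k|x||y|$. Every column of $Q$ is such a $y$. Therefore

$$|\Gamma_kQ-Q|\lesssim\delta_k|Q|.\tag{5}$$

Multiplying by $\Gamma_k^{-1}$ gives the same bound for $\Gamma_k^{-1}Q-Q$. Now expand the square, using $|\operatorname{tr}(RR')|\le|R||R'|$ and $\delta_k\lesssim1$. $\square$

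We also use two standard facts about a centred Gaussian sequence $\xi$.

**(G1)** Let $\xi$ have bounded covariance $\Gamma$, and let $Q$ be symmetric and of trace class. After centring, $\langle\xi,Q\xi\rangle$ has the law of $\sum\mu_i(g_i^2-1)$. Here the $g_i$ are independent standard normals and the $\mu_i$ are the eigenvalues of $\Gamma^{1/2}Q\Gamma^{1/2}$. The variance is $2\operatorname{tr}((\Gamma Q)^2)$. By Lyapunov's theorem, such variables are asymptotically normal if their variances converge and $\max|\mu_i|\to0$.

**(G2)** Let $\xi$ have covariance $\Gamma+\varepsilon M$, with $\Gamma\asymp1$ and $|M|<\infty$. Its Fisher information at $\varepsilon=0$ is

$$J=\tfrac12|\Gamma^{-1/2}M\Gamma^{-1/2}|^2=\tfrac12\operatorname{tr}\big((\Gamma^{-1}M)^2\big).$$

Every statistic of $\xi$ has information at most $J$. The Cramér–Rao inequality holds for all finite-variance estimators based on that statistic.

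To check (G2), diagonalise $\Gamma^{-1/2}M\Gamma^{-1/2}$. The data become independent $g_i\sim\mathcal N(0,1+\varepsilon\mu_i)$. The likelihood ratio $\ell_\varepsilon$ and the score $\dot\ell=\frac12\sum\mu_i(g_i^2-1)$ satisfy

$$\mathbb E_0\ell_\varepsilon^2=\prod_i(1-\varepsilon^2\mu_i^2)^{-1/2},\qquad\mathbb E_0\ell_\varepsilon\dot\ell=\varepsilon J,\qquad\mathbb E_0\dot\ell^2=J.$$

Thus $\ell_\varepsilon=1+\varepsilon\dot\ell+O(\varepsilon^2)$ in $L^2$. Conditioning on a statistic preserves this expansion and contracts the score. The Cramér–Rao inequality is then Cauchy–Schwarz.

## 4. The central limit theorem

We prove Theorem A(2) for bounded $\Sigma$, using the sines. Part (3) then follows from Lemma 1(c).

**Standardisation.** The estimation error is a symmetric matrix. By the Cramér–Wold device, it suffices to show that

$$T:=\Big\langle A,\mathrm{LMM}-\int\Sigma\Big\rangle\Rightarrow\mathcal N(0,2)$$

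for symmetric $A=A_n$ with $\langle A,V_nA\rangle=1$. Put $Q_{jk}=hI_{jk}^{1/2}I_k^{-1}A$. The weights $I_k^{-1}I_{jk}$ sum to $1$, so

$$T=\sum_{k,j}\langle Q_{jk},\,\xi_{jk}\xi_{jk}^\top-1\rangle.$$

Let $v_k=\sum_j|Q_{jk}|^2=h^2\langle A,I_k^{-1}A\rangle$. By Lemma 1(a) and (b),

$$\sum_kv_k=1,\qquad v_k\lesssim h,\qquad|Q_{jk}|^2\lesssim\frac{v_k}{j+h_0}.\tag{6}$$

**Fluctuation.** For fixed $n$ we have $|Q_{jk}|=O(j^{-2})$, so (G1) applies. By Lemma 2, (4) and (6),

$$\operatorname{Var}T=2\sum_kv_k(1+O(\delta_k))\to2,\qquad\max|\mu_i|\lesssim\max|Q_{jk}|\lesssim\sqrt h\to0.$$

Hence $T-\mathbb E[T\mid\Sigma]\Rightarrow\mathcal N(0,2)$, conditionally on $\Sigma$.

**Bias.** Put $b_{jk}(f)=h^{-1}\int_{\Delta_k}f(t)\cos(2\omega_jt)\,dt$. By (3) and the double-angle formulas,

$$\mathbb E[S_{jk}S_{jk}^\top\mid\Sigma]-C_{jk}=b_{jk}(\omega_j^2N-\Sigma).$$

Since $C_{jk}\ge c$ and $C_{jk}\ge\omega_j^2N_k$, it follows that

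$$|\mathbb E[T\mid\Sigma]|\lesssim\sum_{k,j}|Q_{jk}|\Big(|b_{jk}(\Sigma)|+\sum_l|b_{jk}(1/F_l')|\Big).\tag{7}$$

The cosine changes sign under a shift by $\tau=h/(2j)$. Thus

$$b_{jk}(f)=\frac1h\int_{kh}^{kh+\tau}\cos(2\omega_jt)\sum_{i=0}^{j-1}\big[f(t+2i\tau)-f(t+(2i+1)\tau)\big]dt.$$

We may assume $\alpha<1$. A function in $B^\alpha_{1,\infty}$, such as $1/F_l'$, satisfies $\int_0^{1-\tau}|f(t+\tau)-f(t)|\,dt\lesssim\tau^\alpha$. Hence

$$\sqrt h\sum_k|b_{jk}(f)|\lesssim h^{\alpha-1/2}j^{-\alpha}\le j^{-\alpha}.$$

For an $L^2$-martingale $f$, the increments in the brackets are orthogonal. Hence

$$\sqrt h\sum_k\mathbb E|b_{jk}(f)|\le\frac{\sqrt h}{2j}\sum_k\big(\mathbb E|f((k+1)h)-f(kh)|^2\big)^{1/2}\le\frac{(\mathbb E|f(1)-f(0)|^2)^{1/2}}{2j}.$$

By (6) and (7), the bias is $O_P\big(\sum_j(j+h_0)^{-1/2}j^{-\alpha}\big)$. This tends to zero by dominated convergence, because $\alpha>1/2$ and $h_0\to\infty$. $\square$

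## 5. The lower bound

We prove Theorem B. Choose any $h\to0$ with $h_0\to\infty$, and compute $C_{jk}$ and $\Gamma_k$ at $\varepsilon=0$.

**The sandwich.** The sine statistics (3) are functions of $Y$. In turn, $Y$ is a function of the cosine statistics. Indeed, the variables $U_{0k}=h^{-1/2}(X_{(k+1)h}-X_{kh})$ determine all $X_{kh}$. Then (3) determines all $\int s_{jk}\,dY$, and these determine $Y$ because the sines form a basis. None of these formulas involves $\varepsilon$.

For either basis, $\xi$ has covariance $\bigoplus_k(\Gamma_k+\varepsilon M_k(H))$, where

$$M_k(H)_{ij}=C_{ik}^{-1/2}\Big(\int_{\Delta_k}u_iu_jH\Big)C_{jk}^{-1/2}.$$

Use $2ab\le a^2+b^2$, then Bessel's inequality in $j$, then $\sum_i\|C_{ik}^{-1}\|^2\lesssim h_0$. This gives

$$\sum_k|M_k(H)|^2\le\sum_{k,i}\|C_{ik}^{-1}\|^2\sum_j\Big|\int_{\Delta_k}u_iu_jH\Big|^2\lesssim\sqrt n\int_0^1|H|^2.\tag{8}$$

So (G2) applies, and

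$$J^{\sin}(H)\le J_n(H)\le J^{\cos}(H).$$

**The two sides have the same limit.** Let $J$ denote either side. Then $\sqrt J$ is a seminorm in $H$. By (8), it suffices to find the limit of $n^{-1/2}J(\bar H)$, where $\bar H$ is the step function of block averages $H_k$.

The matrix $M_k(\bar H)=\bigoplus_jC_{jk}^{-1/2}H_kC_{jk}^{-1/2}$ is block diagonal. Lemma 2 therefore gives

$$J(\bar H)=\tfrac12\sum_k(1+O(\delta_k))\sum_j\langle H_k,I_{jk}H_k\rangle.$$

The inner sum starts at $j=1$ for sines and at $j=0$ for cosines. The extra term is negligible, since $I_{0k}\lesssim I_k/h_0$. By Lemma 1(c) and (4), in both cases

$$n^{-1/2}J(\bar H)=\tfrac12\sum_kh\,\langle H_k,h_0^{-1}I_kH_k\rangle+o(1)\to\tfrac12\int\langle H,\mathcal V^{-1}H\rangle.$$

This proves (2).

**The hardest direction.** Put $(H,H')=\int\langle H,\mathcal V^{-1}H'\rangle$. For symmetric $H\ne0$ we have $d\theta/d\varepsilon=(H^*,H)$. So $\sqrt n$ times the Cramér–Rao bound tends to

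$$\frac{2(H^*,H)^2}{(H,H)}\le2(H^*,H^*)=\int\langle A,\mathcal V\mathcal ZA\rangle,$$

with equality at $H=H^*$. If $H^*=0$, the claimed bound is trivial. $\square$

## 6. Estimated weights

Group the blocks into cells of length $r\to0$, with $1/r,\,r/h\in\mathbb N$. Let $\hat\Sigma$ be a positive definite pilot estimator, which may use the same data. As in [BHMR], define $\mathrm{LMM}_{\rm ad}$ by replacing $\Sigma_k$ in the weights by the cell average of $\hat\Sigma$. Define $\hat V_n$ by replacing $\Sigma_k$ in $V_n$ by the block average $\hat\Sigma_k$.

**Theorem C.** Assume (R) with $\Sigma$ bounded. Put $p=\log(1/r)$, and suppose that

$$hp\le r,\qquad\|\hat\Sigma\|_\infty+\|\hat\Sigma^{-1}\|_\infty=O_P(1),\qquad\|\hat\Sigma-\Sigma\|_{L^1}=o_P\big(\sqrt{r/p}\big).$$

Then Theorem A(2) and (3) hold for $\mathrm{LMM}_{\rm ad}$ and $\hat V_n$.

This covers Theorem 4.4 of [BHMR] under the conditions used in its proof. Boundedness is the hypothesis of their Lemma C.2, and our rate condition follows from their (C.3). Their printed statement also allows values of $r$ for which our rate condition fails. Example 2 shows that it is false for those values.

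*Proof.* By tightness, we may work on the event that $\Sigma$ and $\hat\Sigma$ take values in a fixed set $\mathcal K=\{G:\lambda^{-1}\le G\le\lambda\}$. Keep the notation of Section 4.

Using $G$ instead of $\Sigma_k$ in the weights replaces $Q_{jk}$ by

$$Q_{jk}(G)=P_jR_j\Big(\sum_iR_i^\top P_iR_i\Big)^{-1}hI_k^{-1/2}A,$$

where

$$R_j=I_{jk}^{1/2}I_k^{-1/2},\qquad P_j=\Big(\big(1+C_{jk}^{-1/2}(G-\Sigma_k)C_{jk}^{-1/2}\big)^{-1}\Big)^{\otimes2}.$$

On $\mathcal K$ we have $P_j\asymp1$. Let $\Omega$ be a small fixed neighbourhood of $\mathcal K$ in the complex symmetric matrices. On $\Omega$, the $P_j$ are uniformly bounded and have Hermitian part $\gtrsim1$. Since $\sum R_i^\top R_i=1$, the inverse in $Q_{jk}(G)$ is bounded too. Thus $Q_{jk}(G)$ is holomorphic on $\Omega$, and there

$$\sum_j|Q_{jk}(G)|^2\lesssim h,\qquad|Q_{jk}(G)|^2\lesssim h/(j+h_0).$$

The bias estimate of Section 4 used only this last bound, so it holds for random weights as well. It remains to compare the centred terms

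$$Z_k(G)=\sum_j\operatorname{tr}\Big(Q_{jk}(G)\big(\xi_{jk}\xi_{jk}^\top-\mathbb E[\xi_{jk}\xi_{jk}^\top\mid\Sigma]\big)\Big).$$

Let $Z$ be a sum of the $Z_k$ over blocks of total length $a$. Bernstein's inequality gives, for $q\ge2$,

$$\Big\|\sum\mu_i(g_i^2-1)\Big\|_{L^q}\lesssim\Big(q\sum\mu_i^2\Big)^{1/2}+q\max|\mu_i|.$$

Apply this to the real and imaginary parts of $Z(G)$. By Cauchy's estimate, the Lipschitz constant of $Z$ on $\mathcal K$ is $\lesssim\int_\Omega|Z|$. Hence

$$\|\operatorname{Lip}Z\|_{L^q}\lesssim\sqrt{qa}+q\sqrt h.\tag{9}$$

First replace $\Sigma_k$ by the cell average $G_k$ of $\Sigma$. By independence and (9) with $a=h$, $q=2$, the change has mean zero and variance $\lesssim\sum_kh|G_k-\Sigma_k|^2\to0$.

Next replace $G_k$ by the cell average of $\hat\Sigma$. By (9) with $a=r$, $q=p$, the largest of the $e^p$ cell Lipschitz constants is $O_P(\sqrt{pr})$. The change is therefore

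$$O_P(\sqrt{pr})\,r^{-1}\|\hat\Sigma-\Sigma\|_{L^1}=o_P(1).$$

So $V_n^{-1/2}(\mathrm{LMM}_{\rm ad}-\mathrm{LMM})\to0$ in probability.

Finally, replacing $\Sigma_k$ by $\hat\Sigma_k$ changes each $C_{jk}$, and hence $I_k^{-1}$, by at most a factor $1+O(|\hat\Sigma_k-\Sigma_k|)$ in the Loewner order. Lemma 1(b) gives

$$\|V_n^{-1/2}\hat V_nV_n^{-1/2}-1\|\lesssim\|\hat\Sigma-\Sigma\|_{L^1}=o_P(1).$$

Along any subsequence on which this convergence is almost sure, every limit point of $\hat V_n^{-1/2}V_n^{1/2}$ is orthogonal. A product of two positive definite matrices has positive eigenvalues, so the only limit point is $1$. Slutsky's lemma completes the proof. $\square$

## Appendix A. Consistency and unbounded volatility

Under (R) we have $\Sigma\in L^2$, because $B^\alpha_{1,\infty}\subset L^2$ for $\alpha>1/2$. Lemma 1(a), (4), (5) and (7) did not use boundedness. From $C_{jk}\lesssim|\Sigma_k|C_{jk'}$, and from Lemma 1(a) with $j=0$, we now get

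$$v_k\lesssim h|\Sigma_k|^2,\qquad h_0I_k^{-1}\lesssim|\Sigma_k|^2,\qquad V_n\lesssim n^{-1/2}.\tag{10}$$

**Consistency.** For any $h$ we have $\sum_k\delta_k^2\lesssim1/h$. By (5), $\operatorname{Var}T\lesssim\sum v_k(1+\delta_k^2)\lesssim1/h$. By (7), Cauchy–Schwarz and Bessel's inequality, the squared bias is $\lesssim\sum\delta_k^2\lesssim1/h$. The estimation error is thus $O_P(\sqrt{\|V_n\|/h})=O_P(h_0^{-1/2})$. This proves Theorem A(1).

**Comparable sample sizes.** Let $h\to0$. The step functions with values $|\Sigma_k|^2$ are uniformly integrable, so (10) still gives $\sqrt nV_n\to\int\mathcal V$.

Put $K_{jk}=I_{jk}^{1/2}Q_{jk}=hI_{jk}I_k^{-1}A$. Diagonalise $\Sigma_k$ and $nN_k\asymp1$ simultaneously, as in Lemma 1(c). This diagonalises $I_{jk}I_k^{-1}$ in a basis of bounded condition number. Lemma 1(a) then gives $\|I_{jk}I_k^{-1}\|\lesssim1/(j+h_0)$. Also $I_k\lesssim h_0$, so $|A|^2\lesssim h_0/h$. Thus

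$$|K_{jk}|^2\lesssim hh_0/(j+h_0)^2.\tag{11}$$

The part of the bias due to $\Sigma$ is $-\sum\langle K_{jk},b_{jk}(\Sigma)\rangle$. By (11), it is bounded as in Section 4. For the noise part, use $|Q_{jk}|^2\lesssim v_k/(j+h_0)$, $\sum\sqrt{v_k}\le h^{-1/2}$ and $|b_{jk}(1/F_l')|\lesssim(h/j)^\alpha$. This gives the same bound.

For the variance, note that $\operatorname{tr}(\Gamma Q\Gamma Q)$ increases with $\Gamma\ge0$. So replacing $N$ by $N_k$ changes it by a factor $1+o(1)$. After this replacement, put $D_{ij}=\int_{\Delta_k}s_{ik}s_{jk}(\Sigma-\Sigma_k)$. Half the variance of block $k$ is then

$$v_k+2\sum_j\operatorname{tr}\big(Q_{jk}^2C_{jk}^{-1/2}D_{jj}C_{jk}^{-1/2}\big)+\sum_{i,j}\operatorname{tr}(K_{ik}D_{ij}K_{jk}D_{ji}).$$

Since $\pm D_{jj}\le\Sigma_k$ and $|D_{jj}|\le\delta_k$, the middle term is $O(v_k\min(1,\delta_k))$. By (11) and the argument for (8), the last term is $O(h\delta_k^2)$.

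By (4), (10) and uniform integrability, these errors sum to $o(1)$ and the largest block variance tends to zero. So $\operatorname{Var}T\to2$ and $\max|\mu_i|\to0$. By (G1), Theorem A is proved. $\square$

## Appendix B. Two counterexamples

These examples justify the departures from the printed statements. They are not used in the proofs.

**Example 1 (unbounded volatility with diverging sample-size ratio).** Take $d=2$, $\alpha=3/5$ and $\eta_l=F_l'=1$. Let $m$ run through a rapidly increasing sequence of large powers of $2$. Put

$$n_1=m^{21},\qquad n_2=m^{24},\qquad h=m^{-8}.$$

These satisfy the growth conditions of [BHMR, Theorem 4.2].

Let $g$ be a smooth probability density with compact support in $(0,\infty)$, and let $D=\operatorname{diag}(m^{3/2},1)$. For each $m$, set

$$\Sigma(t)=D\begin{pmatrix}2&1\\1&1+m^4g(m^{12}(t-h))\end{pmatrix}D\qquad\text{on }[h,2h).$$

Set $\Sigma=1$ elsewhere. A bump of width $w$ and total variation $M$ has $B^\alpha_{1,\infty}$-norm $O(Mw^{1-\alpha})$. Stage $m$ therefore contributes $O(m^{-1/5})$ to the norm, and (R) holds.

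On $[h,2h)$ we have $C_{j1}=D(G+x_j^2)D$, where $G=\begin{pmatrix}2&1\\1&2\end{pmatrix}$ and $x_j=\pi j/m^4$. The only nonzero entry of $b_{j1}(\Sigma)$ is the $(2,2)$ entry $\int g(u)\cos(2x_ju)\,du$.

Let $w_{ab}$ be the probability density on $(0,\infty)$ proportional to $(a+x^2)^{-1}(b+x^2)^{-1}$. Diagonalising $G$ shows that this block contributes $-m^{-5}(\kappa+o(1))$ to the bias of $\mathrm{LMM}_{11}$, where

$$\kappa=\tfrac14\iint g(u)\cos(2xu)\,(w_{11}+w_{33}-2w_{13})(x)\,dx\,du.$$

The function $w_{11}+w_{33}-2w_{13}$ has double poles, so it is not zero. We can therefore choose $g$ with $\kappa\ne0$.

The earlier stages form a bounded function satisfying (R), so by Section 4 they contribute $O(m^{-21/4})$ to the bias. The later stages lie in block $0$, and their contribution tends to zero with their $L^2$-norm, by (7) and Bessel's inequality. If the sequence grows fast enough, both contributions are $o(m^{-5})$.

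By (10), the standardised error $T$ of the $(1,1)$ entry has $|\mathbb ET|\gtrsim m^{1/4}$. A Gaussian polynomial of degree two satisfies $\mathbb ET^4\lesssim(\mathbb ET^2)^2$. By the Paley–Zygmund inequality, $T$ is not tight.

**Example 2 (cells that are too small).** Take $d=1$, $\Sigma=1$, $N=1/n$ and $h_0\asymp\log n$. Let $\rho=n^{-\alpha/(4\alpha+2)}\in[n^{-1/6},n^{-1/8}]$ be the pilot rate of [BHMR]. Their Theorem 4.4 allows $\rho^2\lesssim r\lesssim\rho^2\log n$.

The variables $Z_k(2)-Z_k(1)$ of Section 6 are i.i.d. and centred, with bounded kurtosis. Their variance is $\asymp h$, because the two limiting weight profiles differ. Each cell contains at least $n^{1/7}$ of them. By the Berry–Esseen theorem, for small $c'>0$ a cell sum exceeds $c'\sqrt{r\log n}$ with probability at least $n^{-1/20}\gg\rho$.

Let $\hat\Sigma=2$ on the $\lfloor\rho/r\rfloor$ cells with the largest sums, and $\hat\Sigma=1$ elsewhere. Then $\|\hat\Sigma-\Sigma\|_{L^1}\le\rho$ and $\hat V_n/V_n\to1$. With probability tending to one, the standardised adaptive error exceeds the oracle error by an amount $\gtrsim\rho\sqrt{(\log n)/r}\gtrsim1$. The two errors therefore cannot have the same limit law.
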